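\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sol}{\operatorname{Sol}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{The Length of Shortest Solutions of Twisted Word Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that twisted word equations can have shortest solutions of superexponential length, in free monoids and in free groups. The examples have two variables, each occurring once on each side, and no constraints. So the Plandowski--Rytter conjecture does not extend to equations whose variables may be twisted by permutations of the alphabet given in the input. We also show that for equations of this shape over a free monoid, the worst case is exponential in a power of the order of the twisting group.
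\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the length of the shortest solution of an equation in words. We show that when permutations of the alphabet may be applied to the variables, this length is not bounded by the exponential of any polynomial in the size of the equation. Two variables are enough.

Makanin \cite{Mak} proved that solvability of word equations is decidable, and Plandowski \cite{Pla} placed the problem in {\bf PSPACE}. Plandowski and Rytter \cite{PR} showed that a shortest solution can be compressed to a size polynomial in the size of the equation and the logarithm of its own length. They conjectured that its length is at most singly exponential, which would put the problem in {\bf NP}. The conjecture is known in some cases. Ilie and Plandowski \cite{IP} obtained a polynomial bound for equations in two variables. Day and Manea \cite{DM} treated \emph{regular} equations, in which each variable occurs at most once on each side, and Yonemoto \cite{Yon} extended their result to quadratic equations with one linear side.

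Twisted equations arise when equations are solved in virtually free groups and in hyperbolic groups with torsion. Dahmani and Guirardel \cite{DG} proved them decidable, answering a question of Makanin. Diekert and Elder \cite{DE} extended the compression method to them. Their algorithm uses space polynomial in the size of the equation and the order of the twisting group. Diekert, Frid, Natterer and Thumm \cite{DFNT} recently gave an elementary algorithm for the quadratic case. It is natural to ask whether the exponential bound can also be expected to carry over. We know of no earlier superexponential lower bound for equations without constraints, twisted or not.

Let $A$ be a finite alphabet. A permutation $\sigma$ of $A$ acts letter by letter on the free monoid $A^*$ and on the free group $F(A)$. A \emph{twisted word equation} is an equation between two words in the letters of $A$ and in symbols $\sigma(X)$, where $X$ is a variable. The permutations that occur generate the \emph{twisting group} $H$.

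\begin{tabbing}
INSTANCE: \= \kill
Problem: \> TWISTED WORD EQUATION\\
INSTANCE: \> An alphabet $A$, permutations of $A$ given as lists of images,\\
\> and an equation twisted by these permutations.\\
QUESTION: \> Does the equation have a solution?
\end{tabbing}

The size of an instance is its length in bits. We need only equations of the form
\begin{equation}\label{eq}
X\,U\,\alpha(Y)=Y\,V\,\beta(X),
\end{equation}
where $U,V\in A^*$ and $\alpha,\beta$ are permutations of $A$. The \emph{length} of a solution is $\max(|X|,|Y|)$, measured on reduced words in the case of $F(A)$. A solution in $A^*$ is also a solution in $F(A)$. In Section~\ref{long} we prove

\begin{theorem}\label{main}
Let $0<\epsilon<1/4$. For all sufficiently large $n$ there is an equation of the form \eqref{eq}, with $|A|,|U|,|V|\le n$, that has a solution in $A^*$, and all of whose solutions in $F(A)$ have length at least
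$$\exp\exp\bigl((\tfrac14-\epsilon)\sqrt{n\ln n}\,\bigr).$$
\end{theorem}

These instances have size $O(n\log n)$. A straight-line program with $m$ binary rules derives a word of length at most $2^m$, even if its rules may apply twists and inverses. Hence we have:

\begin{corollary}\label{cor}
There is no polynomial $p$ such that every solvable twisted word equation of size $s$ has a solution of length at most $2^{p(s)}$, or a solution given by a straight-line program of size $p(s)$. This holds in free monoids and in free groups, already for regular equations in two variables.
\end{corollary}

In Section~\ref{order} we measure the length against the order of $H$.

\begin{theorem}\label{group}
{\rm (a)} For every $m\ge1$ there is an equation \eqref{eq} with $|U|=|V|=2$, $|A|=4m^2+1$ and $|H|\le324m^8$ that has a solution in $A^*$, and all of whose solutions in $F(A)$ have length at least $2^{m/4-4}-1$.

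{\rm (b)} An equation \eqref{eq} that has a solution in $A^*$ has one of length at most $|U|\,(|H|+2)\,2^{|H|^4}$.
\end{theorem}

So the polynomial bound for two variables fails even when $H$ is given by its multiplication table.

The proof runs Euclid's algorithm on a solution. In Section~\ref{moves} we describe two moves on equations, and show that a solution of length $K$ is brought to a standard form by $O(\log K)$ powers of moves. In Section~\ref{triangle} we construct equations indexed by the edges of the triangular lattice, on which each move turns an edge about one of its ends. A power of a move, however large, then displaces the edge by a bounded amount. In Section~\ref{long} we show that the standard form can occur only at edges far from the starting one.

\medskip
\noindent{\bf Remarks:}
\begin{enumerate}
\item We do not settle the Plandowski--Rytter conjecture for ordinary equations, nor its analogue for a fixed twisting group. The groups in Theorem~\ref{main} have superpolynomial order. Corollary~\ref{cor} rules out compressed solutions as certificates, but it does not show that the problem lies outside {\bf NP}.
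\item The permutations of Section~\ref{triangle} are an explicit form of a point-pushing construction due to Diaz, Donagi and Harbater \cite{DDH} and Asada \cite{Asa}, which Ellenberg and McReynolds \cite{EM} applied to square-tiled surfaces. The closest earlier use of it is by Matheus and Weitze-Schmith\"usen \cite{MW}, who obtained Teichm\"uller curves with small spectral gap from cyclic covers of a modular curve of genus one. Combining many small primes to get a large period is the classical device for producing permutations of large order.
\end{enumerate}

\section{Nielsen moves}\label{moves}

Maps are composed from right to left. We write $E=(\alpha,\beta,U,V)$ for equation \eqref{eq}, and $\Sol(E)$ for its set of solutions in $F(A)$. The classical Nielsen transformations take the following form:
$$LE=(\alpha\beta^{-1},\,\beta,\,U,\,\beta(V)),\qquad RE=(\alpha,\,\beta\alpha^{-1},\,\alpha(U),\,V).$$

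\begin{lemma}\label{nielsenmove}
The maps
$$(X,Y)\mapsto\bigl((YV)^{-1}X,\ \beta(Y)\bigr),\qquad (X,Y)\mapsto\bigl(\alpha(X),\ (XU)^{-1}Y\bigr)$$
are bijections $\Sol(E)\to\Sol(LE)$ and $\Sol(E)\to\Sol(RE)$ respectively. Their inverses take solutions in $A^*$ to solutions in $A^*$.
\end{lemma}

\begin{proof}
Put $X=YVX'$ and $Y'=\beta(Y)$. After cancelling $YV$ on the left, \eqref{eq} becomes
$$X'\,U\,\alpha\beta^{-1}(Y')=Y'\,\beta(V)\,\beta(X'),$$
which is $LE$. The inverse map is given by $Y=\beta^{-1}(Y')$ and $X=YVX'$, and so preserves $A^*$. For $R$, exchange $X$ with $Y$, $U$ with $V$, and $\alpha$ with $\beta$.
\end{proof}

We can also rename the letters. For a permutation $\gamma$ of $A$ let
$$\gamma E=(\gamma\alpha\gamma^{-1},\,\gamma\beta\gamma^{-1},\,\gamma(U),\,\gamma(V)).$$
Then $(X,Y)\mapsto(\gamma(X),\gamma(Y))$ is a bijection from $\Sol(E)$ to $\Sol(\gamma E)$.

Let $F_2$ be the free group on $g,h$, and write $[x,y]=x^{-1}y^{-1}xy$. Suppose that $\pi:F(A)\to F_2$ is a homomorphism with
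\begin{equation}\label{pi}
\pi\alpha=\pi\beta=\pi,\qquad \pi(U)=gh,\qquad \pi(V)=hg.
\end{equation}
These conditions are preserved by $L$, by $R$, and by any renaming with $\pi\gamma=\pi$. The \emph{shadow} of a solution $(X,Y)$ is the pair
$$(x,y)=(\pi(XU),\,\pi(YV)).$$
Applying $\pi$ to \eqref{eq} gives $xy(hg)^{-1}=yx(gh)^{-1}$, that is,
\begin{equation}\label{comm}
[x,y]=[h,g].
\end{equation}
A renaming with $\pi\gamma=\pi$ does not change shadows. The bijections of Lemma~\ref{nielsenmove} act on them by
$$L(x,y)=(y^{-1}x,\,y),\qquad R(x,y)=(x,\,x^{-1}y).$$
Both operations preserve $[x,y]$. Put $T=R^{-1}L$. Direct computation gives
$$T(x,y)=(y^{-1}x,\ y^{-1}xy),\qquad T^3(x,y)=(w^{-1}x^{-1}w,\ w^{-1}y^{-1}w),$$
where $w=xy$, and hence
\begin{equation}\label{six}
T^6(x,y)=(\kappa^{-1}x\kappa,\ \kappa^{-1}y\kappa),\qquad\text{where }\kappa=[x,y].
\end{equation}

We use two results of Nielsen \cite{Nie}; see also \cite[Section~3.5]{MKS}.

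\begin{theorem}\label{nielsen}
{\rm (i)} If $x,y\in F_2$ and $[x,y]=[h,g]$, then $x,y$ is a basis of $F_2$.

{\rm (ii)} An automorphism of $F_2$ that acts trivially on the abelianization is inner.
\end{theorem}

\begin{lemma}\label{euclid}
Suppose that $x,y\in F_2$ satisfy \eqref{comm}, and that the exponent sums of $h$ in $x$ and in $y$ have absolute value at most $B$, where $B\ge1$. Then $(x,y)$ can be carried to $(h,g)$ by a sequence of operations consisting of at most $\log_2B+2$ powers of $L$ or $R$, and two powers of $T$.
\end{lemma}

\begin{proof}
Let $M$ be the $2\times2$ matrix whose rows list the exponent sums of $h$ and $g$ in $x$ and in $y$. Modulo $[F_2,[F_2,F_2]]$ we have $[x,y]=[h,g]^{\det M}$, and $[h,g]$ has infinite order there. So $\det M=1$.

The operation $L^i$ subtracts $i$ times the second row from the first, and $R^i$ subtracts $i$ times the first row from the second. While both entries of the first column are nonzero, use one such power to replace an entry of largest absolute value by its remainder of least absolute value modulo the other. After $j$ steps the smaller absolute value is at most $B/2^j$. So after at most $\log_2B+1$ steps one entry is zero, and the other is $\pm1$.

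The operation $T$ replaces the rows $(m_1,m_2)$ by $(m_1-m_2,m_1)$, and $T^3$ negates $M$. Therefore a power of $T$ makes the entries of the first column $1$ and $0$, in this order. The second row is now $(0,1)$, and one more power of $L$ makes $M$ the identity.

By Theorem~\ref{nielsen} the pair is now $(w^{-1}hw,w^{-1}gw)$ for some $w\in F_2$. Its commutator is still $[h,g]$, so $w$ commutes with $[h,g]$. As $[h,g]$ is not a proper power, $w=[h,g]^i$ for some $i$. By \eqref{six}, $T^{-6i}$ carries the pair to $(h,g)$.
\end{proof}

\section{A rolling triangle}\label{triangle}

In this section we construct a family of equations that is closed under the moves, up to renaming.

Let $s,t$ be permutations of a set $Z$. Define four permutations of $\{00,01,10,11\}\times Z$ by the following table of images.
$$
\begin{array}{c|llll}
 &(00,z)&(01,z)&(10,z)&(11,z)\\ \hline
\alpha_s&(10,sz)&(11,s^{-1}z)&(00,z)&(01,z)\\
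\beta_t&(01,tz)&(00,z)&(11,t^{-1}z)&(10,z)\\
\lambda_t&(00,z)&(01,z)&(11,z)&(10,tz)\\
\rho_s&(00,z)&(11,z)&(10,z)&(01,sz)
\end{array}
$$

\begin{lemma}\label{conj}
We have
$$\lambda_t\alpha_s\beta_t^{-1}=\alpha_{ts^{-1}}\lambda_t,\qquad \lambda_t\beta_t=\beta_t\lambda_t,$$
$$\rho_s\beta_t\alpha_s^{-1}=\beta_{st^{-1}}\rho_s,\qquad \rho_s\alpha_s=\alpha_s\rho_s.$$
\end{lemma}

\begin{proof}
Both sides of the first identity send the four column headings to
$$(10,ts^{-1}z),\quad(11,st^{-1}z),\quad(01,z),\quad(00,tz).$$
Both sides of the second send them to
$$(01,tz),\quad(00,z),\quad(10,z),\quad(11,z).$$
Exchanging the two digits, and $s$ with $t$, exchanges $\alpha_s$ with $\beta_t$ and $\lambda_t$ with $\rho_s$. This gives the other two identities.
\end{proof}

We take $s$ and $t$ to be rotations. Let $\omega=e^{2\pi i/3}$, and let $\OO=\ZZ[\omega]$ be the triangular lattice. For $a\in\OO$ let
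$$r_a(z)=a+\omega(z-a).$$
An \emph{edge} is an ordered pair $e=(a,b)$ of points of $\OO$ at distance one. Its \emph{apex} is $c=a+(1+\omega)(b-a)$, so that $a,b,c$ are the vertices of an equilateral triangle in counterclockwise order. Since
$$r_b^{-1}r_a^{-1}(z)=\omega z+(\omega^2-\omega)a+(1-\omega^2)b=\omega z+(1-\omega)c,$$
we have
\begin{equation}\label{abc}
r_b^{-1}r_a^{-1}=r_c.
\end{equation}

Let $L$ and $R$ act on edges by
$$L(a,b)=(c,b),\qquad R(a,b)=(a,c).$$
Thus $L$ turns an edge through $60^\circ$ about its terminal point, and $R$ turns it through $60^\circ$ about its initial point. Both are permutations of the set of edges, of order six. The apex of $Le$ is $r_b^{-1}(a)$, and the apex of $Re$ is $r_a(b)$. Since $(c,a)$ has apex $b$, the permutation $T=R^{-1}L$ is given by $T(a,b)=(c,a)$. It preserves the triangle $\{a,b,c\}$.

The ring $\OO/(1-\omega)$ has three elements, and the differences of $a,b,c$ are units. So exactly one of $a,b,c$ lies in $(1-\omega)\OO$. Call it the \emph{marked} vertex of $e$. Each of $L$ and $R$ keeps two vertices of the triangle and replaces the third by the new apex. So the new apex is marked exactly when the replaced vertex was.

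Now fix pairwise coprime nonzero ideals $I_1,\dots,I_k$ of $\OO$, where $k\ge1$, and a point $z_0\in(1-\omega)\OO$. The alphabet is the disjoint union
$$A=\{\#\}\cup\Omega_1\cup\dots\cup\Omega_k,\qquad\Omega_j=\{00,01,10,11\}\times\OO/I_j.$$
Each rotation $r_a$ induces a permutation of each $\OO/I_j$. For an edge $e=(a,b)$ put
$$s=r_a,\qquad t=r_b^{-1},$$
and let $\alpha_s,\beta_t,\lambda_t,\rho_s$ act on each $\Omega_j$ by the table, and fix $\#$. Put
$$u=(01,z_0),\qquad
v(e)=\begin{cases}(00,a)&\text{if $a$ is marked,}\\ (11,b)&\text{if $b$ is marked,}\\ (01,c)&\text{if $c$ is marked,}\end{cases}$$
and let $u_j$ and $v_j(e)$ be the images of these in $\Omega_j$. The equation attached to $e$ is
$$E_e=\bigl(\alpha_s,\ \beta_t,\ u_1\cdots u_k\,\#,\ \#\,v_1(e)\cdots v_k(e)\bigr).$$

\begin{lemma}\label{roll}
For every edge $e$ we have $\lambda_t(LE_e)=E_{Le}$ and $\rho_s(RE_e)=E_{Re}$.
\end{lemma}

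\begin{proof}
By \eqref{abc}, $ts^{-1}=r_c$ and $st^{-1}=r_c^{-1}$. So Lemma~\ref{conj} shows that the two permutations are the right ones in each case.

For the words $U$, the table gives $\lambda_t(u)=u$ and $\rho_s\alpha_s(u)=u$. For the words $V$, it gives
$$
\begin{array}{c|lll}
 &(00,a)&(11,b)&(01,c)\\ \hline
\lambda_t\beta_t&(01,r_b^{-1}(a))&(11,b)&(00,c)\\
\rho_s&(00,a)&(01,r_a(b))&(11,c)
\end{array}
$$
In each column, the first entry is $v(Le)$ and the second is $v(Re)$, when the heading is $v(e)$.
\end{proof}

Define $\pi:F(A)\to F_2$ by sending $\#$ to $h$, the letters of $\Omega_1$ to $g$, and all other letters to $1$. All our permutations fix $\#$ and preserve each $\Omega_j$. So \eqref{pi} holds for every $E_e$, and the renamings in Lemma~\ref{roll} do not change shadows. Lemmas~\ref{nielsenmove} and~\ref{roll} therefore give bijections $\Sol(E_e)\to\Sol(E_{Le})$ and $\Sol(E_e)\to\Sol(E_{Re})$ that act on shadows by $L$ and $R$. Composing these and their inverses, we get:

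\begin{corollary}\label{transport}
Let $W$ be a word in $L^{\pm1}$ and $R^{\pm1}$. If $E_e$ has a solution with shadow $(x,y)$, then $E_{We}$ has a solution with shadow $W(x,y)$.
\end{corollary}

\begin{lemma}\label{exists}
Every $E_e$ has a solution in $A^*$.
\end{lemma}

\begin{proof}
Nonnegative powers of $R$ carry $e$ to every edge with the same initial point. In particular they can make the apex any neighbor of that point, and then $L$ makes this neighbor the initial point. So every edge can be reached from $e$ by a word in $L$ and $R$ without inverses.

Choose an edge $f$ with apex $z_0$. Its apex is marked, so $v(f)=u$. Then $X=\#$ and $Y=1$ solve $E_f$, both sides being $\#u_1\cdots u_k\#$. Carry this solution back to $E_e$ along a word without inverses. By Lemma~\ref{nielsenmove} it stays in $A^*$.
\end{proof}

\section{All solutions are long}\label{long}

We first determine at which edges the shadow $(h,g)$ can occur. Since we allow cancellation in $F(A)$, we keep track of letters with a version of Fox's free derivative \cite{Fox}.

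\begin{lemma}\label{fox}
If $E_{(a,b)}$ has a solution in $F(A)$ with shadow $(h,g)$, then $a\equiv z_0$ modulo $I_j$ for every $j$.
\end{lemma}

\begin{proof}
Write the equation as $(\alpha,\beta,U,V)$ and the solution as $(X,Y)$. We have $\pi(XU)=h$ and $\pi(YV)=g$, so $\pi(X)=g^{-1}$ and $\pi(Y)=h^{-1}$.

Let $\mathcal M$ be the free abelian group on the set $F_2\times A$. The group $F_2$ acts on the first coordinate by left multiplication, and $\alpha,\beta$ act on the second. These actions commute. There is a unique map $D:F(A)\to\mathcal M$ with
$$D(\ell)=(1,\ell)\quad(\ell\in A),\qquad D(WW')=D(W)+\pi(W)D(W').$$
It is the first component of a homomorphism to $\mathcal M\rtimes F_2$. Since $\pi\alpha=\pi\beta=\pi$, uniqueness gives $D\alpha=\alpha D$ and $D\beta=\beta D$.

Applying $D$ to \eqref{eq} yields
$$D(X)+g^{-1}D(U)+h\alpha D(Y)=D(Y)+h^{-1}D(V)+g\beta D(X),$$
or
\begin{equation}\label{boundary}
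g^{-1}D(U)-h^{-1}D(V)=(1-h\alpha)D(Y)-(1-g\beta)D(X).
\end{equation}
Let $\Gamma$ be the group of permutations of $F_2\times A$ generated by $h\alpha$ and $g\beta$. The coefficients of the right side of \eqref{boundary} sum to zero on each orbit of $\Gamma$.

The set $F_2\times\Omega_j$ is a union of orbits. The words $U$ and $V$ each contain exactly one letter of $\Omega_j$, namely $u_j$ and $v_j$. With $p=\pi(u_1\cdots u_{j-1})=\pi(v_1\cdots v_{j-1})$, the part of the left side supported on $F_2\times\Omega_j$ is
$$(g^{-1}p,\,u_j)-(p,\,v_j).$$
So these two points lie in one orbit. That is, there is a reduced word $w$ in two generators with
$$w(h,g)\,g^{-1}p=p,\qquad w(\alpha,\beta)(u_j)=v_j.$$
The first equality says that $w(h,g)=g$, so $w$ is the second generator. Hence $v_j=\beta(u_j)$, which is the image of $(00,z_0)$ in $\Omega_j$. By the definition of $v$, the vertex $a$ is marked and $a\equiv z_0$ modulo $I_j$.
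\end{proof}

\begin{theorem}\label{bound}
Let $N=\prod_j|\OO/I_j|$. The point $z_0$ can be chosen so that $E_{(0,1)}$ has a solution in $A^*$, and the length $K$ of every solution in $F(A)$ satisfies
$$\log_2(K+1)\ge\tfrac14\sqrt N-4.$$
\end{theorem}

\begin{proof}
The ring $\OO$ is a principal ideal domain and the $I_j$ are pairwise coprime. So their intersection is $\mu\OO$, with $|\mu|^2=N$. For $\nu\in\mu\OO$, the number $\mu-2\nu$ is a nonzero element of $\mu\OO$. Hence $\mu/2$ is at distance at least $\sqrt N/2$ from $\mu\OO$. Every point of the plane is within distance one of the lattice $(1-\omega)\OO$. Choose $z_0$ in this lattice with $|z_0-\mu/2|\le1$. Then
\begin{equation}\label{far}
|a|\ge\tfrac12\sqrt N-1\qquad\text{for all }a\in z_0+\mu\OO.
\end{equation}

A solution in $A^*$ exists by Lemma~\ref{exists}. Take any solution in $F(A)$, of length $K$, and let $(x,y)$ be its shadow. The exponent sums of $h$ in $x$ and $y$ are at most $K+1$ in absolute value. Let $W$ be the word given by Lemma~\ref{euclid} with $B=K+1$, and let $(a,b)$ be the image of the edge $(0,1)$ under $W$. By Corollary~\ref{transport}, $E_{(a,b)}$ has a solution with shadow $(h,g)$. By Lemma~\ref{fox}, $a\in z_0+\mu\OO$.

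On the other hand, the initial point cannot have moved far. A power of $R$ fixes it. A power of $L$ fixes the terminal point, and so moves the initial point by at most two. A power of $T$ preserves the triangle, and so moves it by at most one. Therefore
$$|a|\le2\bigl(\log_2(K+1)+2\bigr)+2.$$
Comparison with \eqref{far} gives $\log_2(K+1)\ge\frac14\sqrt N-\frac72$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $I_1,\dots,I_k$ be the nonzero prime ideals of $\OO$ of norm at most $q$. By the prime ideal theorem \cite{Lan}, $k\sim q/\ln q$. Partial summation gives
$$\sum_j|\OO/I_j|\sim\frac{q^2}{2\ln q},\qquad\ln N\sim q.$$
Take $q=(\frac12-\epsilon)\sqrt{n\ln n}$. Then
$$|A|=1+4\sum_j|\OO/I_j|\sim(1-2\epsilon)^2n,$$
so $|A|\le n$ for large $n$. Also $|U|=|V|=k+1\le|A|$. Finally
$$\sqrt N=\exp\bigl((\tfrac14-\tfrac\epsilon2+o(1))\sqrt{n\ln n}\,\bigr),$$
and Theorem~\ref{bound} gives the stated bound for large $n$.
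\end{proof}

\noindent{\bf Remark:}
Here is the geometric picture, which the proof does not use. In a solution over $A^*$, the two occurrences of each variable define a translation between two intervals of positions. A letter of $V$ follows an orbit of these translations until it meets $U$, and is twisted at each step. The orbit is a straight segment on a square torus.

Our permutations describe a cover of the $2\times2$ torus, branched over three of its four lattice points. If the translation parts of the rotations are forgotten, this is the genus four cyclic cover studied in \cite{FMZ}. A change of basis of the lattice pushes the fourth, unbranched point around the other three, and the triangle records its path. The path advances a bounded distance for each partial quotient of the slope of the segment, while the length of the segment grows exponentially with the number of partial quotients.

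\section{The order of the twisting group}\label{order}

\begin{proof}[Proof of Theorem~\ref{group}]
For (a), apply Theorem~\ref{bound} with $k=1$ and $I_1=m\OO$. Then $N=m^2$, $|A|=4m^2+1$ and $|U|=|V|=2$. On $\Omega_1$, both permutations have the form $(d,z)\mapsto(d+d_0,\,f_d(z))$. Here $d$ and $d_0$ are read in $(\ZZ/2)^2$, and each $f_d$ is one of at most $3m^2$ maps $z\mapsto\omega^iz+z'$ of $\OO/m\OO$. Permutations of this form make up a group of order at most $4(3m^2)^4=324m^8$.

For (b), a solution in $A^*$ forces $|U|=|V|$. Call this number $l$. If $l=0$ the empty words are a solution, so assume $l\ge1$.

If $|X|\ge|Y|+l$, then $YV$ is a prefix of $X$, and the move $L$ gives a solution in $A^*$ of smaller total length. If $|Y|\ge|X|+l$, the move $R$ does the same. So a sequence of moves leads to an equation $E'$ with a solution in $A^*$ in which $|X|$ and $|Y|$ differ by less than $l$. Every equation along the way has the form $(\alpha',\beta',\sigma(U),\tau(V))$ with $\alpha',\beta',\sigma,\tau\in H$. After deleting repetitions, $E'$ is reached in fewer than $|H|^4$ moves.

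We show that $E'$ has a solution in $A^*$ of length less than $l(|H|+1)$. Write $E'=(\alpha,\beta,U,V)$. By symmetry we may assume that $|X|=|Y|+d$ with $0\le d<l$. Comparing prefixes in \eqref{eq}, we find words with
$$X=YP,\qquad V=PQ,\qquad U=QS,\qquad|P|=|S|=d.$$
With $Z=\beta(Y)$ and $\theta=\alpha\beta^{-1}$, what remains of the equation is
\begin{equation}\label{last}
S\,\theta(Z)=Z\,\beta(P).
\end{equation}
Conversely every solution $Z\in A^*$ of \eqref{last} gives a solution of $E'$.

If $d=0$, take $Z$ empty. Otherwise let $o$ be the order of $\theta$, and put
$$\Pi=S\,\theta(S)\cdots\theta^{o-1}(S).$$
Iterating \eqref{last} shows that $Z$ is a prefix of a power of $\Pi$. Since $S\,\theta(\Pi)=\Pi S$, removing a prefix $\Pi$ from a solution of \eqref{last} leaves a solution. So we may take $|Y|=|Z|<|\Pi|\le l|H|$, and then $|X|<l(|H|+1)$.

Now undo the moves. If a solution has length $K$, undoing one move gives a solution of length at most $2K+l$, so $K+l$ at most doubles. The resulting solution of the original equation has length at most $l(|H|+2)2^{|H|^4}$.
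\end{proof}

\section{Open questions}

1. Do shortest solutions have singly exponential length when the twisting group is fixed? For the trivial group this is the Plandowski--Rytter conjecture.

2. Can the shortest solution of \eqref{eq} over $n$ letters have length $2^{2^{cn}}$ for some $c>0$? Theorem~\ref{group}(b) does not exclude this.

3. Is TWISTED WORD EQUATION in {\bf NP}? By Corollary~\ref{cor}, a certificate would have to be something other than a straight-line program for a solution.

\end{document}
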